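\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}
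\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\cD}{\check\Delta}

\title{On the mirror conjecture for Calabi--Yau covers of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hosono, Lee, Lian and Yau conjectured that the singular Calabi--Yau double covers attached to dual nef partitions are mirror to each other. When both toric bases are smooth, Harder and Lee proved Hodge number duality for these covers and for the associated $(\ZZ/2)^k$-covers. We remove the smoothness hypothesis and prove the duality for each character of the Galois group. We then lift it to a filtered isomorphism between the quantum connection of one cover and the Gauss--Manin connection of the other. On the summand containing the holomorphic volume form, this isomorphism preserves polarizations and identifies the $\widehat\Gamma$-lattice with the full period lattice over $\ZZ[1/2]$.
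\end{abstract}
\maketitle

\section{Introduction}

\subsection{Branched covers and their Hodge numbers}
Let $\Delta=\mathrm{Conv}(\Delta_1,\dots,\Delta_k)$ and $\cD=\mathrm{Conv}(\cD_1,\dots,\cD_k)$ be $d$-dimensional reflexive polytopes with dual nef partitions. We work over $\CC$. Let $T_\Delta$ be a maximal projective crepant partial resolution of the toric variety of the spanning fan of $\Delta$. The nef partition splits its boundary as $E_1+\dots+E_k$, and a generic Laurent polynomial $f_i$ with Newton polytope $\cD_i$ has divisor $Z_i-E_i$. A square root of $f_1\cdots f_k$ defines a double cover $\widetilde T_\Delta\to T_\Delta$. Square roots of all the $f_i$ define a $(\ZZ/2)^k$-cover $\widehat T_\Delta\to T_\Delta$. Both are Calabi--Yau varieties with quotient singularities. A check will mark the corresponding objects on the dual side.

The double covers are due to Hosono, Lee, Lian and Yau \cite{HLLY}, who showed that their Hodge diamonds are mirror to each other when $d=3$. Harder and Lee introduced the Galois covers and proved in every dimension \cite[Theorem 1.5]{HL} that
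\begin{equation}\label{e:HL}
h^{p,q}(\widehat T_\Delta)=h^{d-p,q}(\widehat T_{\cD}),\qquad h^{p,q}(\widetilde T_\Delta)=h^{d-p,q}(\widetilde T_{\cD}).
\end{equation}
Both papers assume that $T_\Delta$ and $T_{\cD}$ are smooth, which cannot always be arranged for $d\geq4$.

Without that assumption \eqref{e:HL} is false (Remark \ref{r:false}). The missing classes come from the twisted sectors of the base. Let $T_v\subseteq T_\Delta$ run over the supports of the sectors of the orbifold $T_\Delta$, with $T_0=T_\Delta$. For a cover $Y\to T_\Delta$, let $Y_v$ be the preimage of $T_v$ and put
\begin{equation}\label{e:orb}
H^{p,q}_\orb(Y)=\bigoplus_v H^{p-\age v,\,q-\age v}(Y_v).
\end{equation}
This is the ordinary cohomology of $Y$ when $T_\Delta$ is smooth. For $I\subseteq[k]=\{1,\dots,k\}$, a superscript $(I)$ denotes the eigenspace on which $(\ZZ/2)^k$ acts as it does on $\prod_{i\in I}\sqrt{f_i}$. The cohomology of $\widetilde T_\Delta$ consists of the eigenspaces for $I=\emptyset$ and $I=[k]$, and we also write $(-)$ for the second one.

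\begin{theorem}[Section \ref{s:hodge}]\label{t:A}
For every pair of dual nef partitions and every $I\subseteq[k]$,
\[
h^{p,q}_\orb(\widehat T_\Delta)^{(I)}=h^{d-p,q}_\orb(\widehat T_{\cD})^{(I^c)}.
\]
Hence \eqref{e:HL} holds for $h_\orb^{p,q}$, as does its analogue for every cover between $\widehat T_\Delta$ and $\widetilde T_\Delta$. In terms of Ehrhart $h^*$-polynomials,
\[
\sum_{p,q}h^{p,q}_\orb(\widetilde T_\Delta)\,u^pw^q=h^*_\Delta(uw)+w^d\,h^*_{\cD}(u/w).
\]
\end{theorem}

Theorem \ref{t:formula} gives a closed formula for every eigenspace, and it applies to roots of any order.

\subsection{The mirror conjecture}
Hodge number duality is the first test of the following statement.

\begin{conjecture}[Hosono--Lee--Lian--Yau \cite{HLLY}]\label{c:HLLY}
The families $\widetilde T_\Delta$ and $\widetilde T_{\cD}$ are mirror to each other.
\end{conjecture}

As explained in \cite{LLY2}, the A-model here is the untwisted part of genus zero orbifold Gromov--Witten theory, and the B-model is the variation of Hodge structure of the equisingular family. For smooth bases, the periods were computed in \cite{LLY1,Lee1}. Lee, Lian and Yau \cite{LLY2} matched them with the A-model when $k=1$, and for the double cover of $\mathbb P^3$ branched along eight planes; see also \cite{Lee2}.

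We prove this form of the conjecture for all nef partitions, and also for the Galois covers. In Section \ref{s:quantum} we define a neighbourhood $\cU$ of a large complex structure limit of the family $\widehat T_{\cD}$, a mirror map $\tau:\cU\to H^2(T_\Delta,\CC)$, and the quantum connection $\nabla$ on $H^*_\orb(\widehat T_\Delta)$.

\begin{theorem}[Section \ref{s:all}]\label{t:B}
For every pair of dual nef partitions, $\tau^*\nabla$ converges on $\cU$. For all $I\subseteq[k]$ and $w\in\ZZ$ there is an isomorphism of flat bundles
\[
\Big(H^w_\orb(\widehat T_{\cD})^{(I^c)},\nabla^{\mathrm{GM}}\Big)\cong\Big(\bigoplus_{d-p+q=w}H^{p,q}_\orb(\widehat T_\Delta)^{(I)},\tau^*\nabla\Big)
\]
which carries $F^{d-r}$ onto the sum of the terms with $p\leq r$. The cases $I=\emptyset,[k]$ give the same statement for the pair $(\widetilde T_\Delta,\widetilde T_{\cD})$.
\end{theorem}

The only non-constant part of the B-model of the double cover is $H^d(\widetilde T_{\cD})^{(-)}$, which corresponds to $I=\emptyset$. Here we can say more.

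\begin{theorem}[Theorem \ref{t:lattice}]\label{t:C}
For $I=\emptyset$, the isomorphism of Theorem \ref{t:B} can be chosen to preserve polarizations up to an explicit constant. It then identifies $H_d(\widetilde T_{\cD},\ZZ[1/2])^{(-)}$ with the $\widehat\Gamma$-lattice defined by the $K$-group of the orbifold $T_\Delta$, with $2$ inverted.
\end{theorem}

Harder and Lee deduce \eqref{e:HL} from Clarke duality for Landau--Ginzburg models. We use the decomposition theorem instead. It writes each eigenspace as $\bigoplus A_\theta\otimes B_{\theta^*}$, where $\theta,\theta^*$ are dual faces of two dual cones, and mirror symmetry exchanges the two factors. This follows the treatment of complete intersections by Batyrev--Borisov \cite{BB2} and Borisov--Mavlyutov \cite{BM}.

For the quantum product we pass to a smooth cover of $\widehat T_\Delta$, of the kind called a pre-quotient in \cite{LLRS}. We embed it in a product of $\mathbb P^1$-bundles; a related embedding appears for one example in \cite{LLY2}. The mirror theorem of \cite{CCIT1,CCIT2} then handles the classes from the base. For the remaining classes we use quasimap wall-crossing \cite{Zh} to show that the quantum connection acts only on the factors $A_\theta$.

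Theorem \ref{t:C} is modelled on Iritani's results for toric complete intersections \cite{I2}, and our period computation adapts the tropical method of \cite{AGIS}. Related formulas for pairings of hypergeometric functions are in \cite{BHan,GM}.

\begin{remark}
Our statements concern the small quantum connection. As in \cite{HLLY,HL,LLY2}, no twisted sectors are attached to the singularities created by the branch divisor. For $I\neq\emptyset$ we make no claim about lattices.
\end{remark}

\section{Nef partitions and twisted cohomology}\label{s:nef}

This section fixes notation and computes the cohomology of the torus strata.

\subsection{Cones and faces}
Let $N,M$ be the dual lattices with $\Delta\subset N_\RR$ and $\cD\subset M_\RR$. No part of a nef partition is allowed to be $\{0\}$. For $b\in\RR^k$ we write $|b|=\sum b_i$. We write $(x)_r=\Gamma(x+r)/\Gamma(x)$, with the usual convention for multi-indices, and $\NN=\ZZ_{\geq0}$.

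Put $\psi_i(n)=-\min_{m\in\cD_i}\langle m,n\rangle$ and $\psi=(\psi_1,\dots,\psi_k)$. Each $\psi_i$ is nonnegative, integral on $N$, and linear on the cones over the faces of $\Delta=\{|\psi|\leq1\}$. The duality of the two Cayley cones \cite{BB1} says that
\begin{equation}\label{e:cayley}
b_1\Delta_1+\dots+b_k\Delta_k=\{n\in N_\RR:\psi(n)\leq b\}\qquad(b\in\RR^k_{\geq0}).
\end{equation}

Let $\Sigma$ be the fan of $T_\Delta$ and $\cT$ the associated toric orbifold. The ray generators form the set $S=(\Delta\cap N)\setminus0$, which is the disjoint union of the sets $S_i=S\cap\Delta_i$. Thus $E_i=\sum_{\rho\in S_i}D_\rho$, and this divisor is nef and Cartier on $T_\Delta$. For $n\in N$ we write $n=\sum n_\rho\rho$ using the generators of the smallest cone $\sigma(n)$ containing $n$. The sectors $\cT_v$ are indexed by the $v\in N$ with all $v_\rho<1$, and $T_v$ is the orbit closure of $\sigma(v)$. We have $\age v=|\psi(v)|$, which is at least $2$ for $v\neq0$.

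The $f_i$ are always assumed \emph{nondegenerate}: for every $n\in N$, their initial forms in the direction $n$ define smooth transverse hypersurfaces in the torus. The same applies to the $\check f_i$.

From now on $[k]=I\sqcup J$. By \eqref{e:cayley},
\[
C_J:=\mathrm{Cone}(\Delta_j:j\in J)=\{n:\psi_i(n)=0\text{ for all }i\in I\}.
\]
So $C_J$ is the dual cone of $\check C_I=\mathrm{Cone}(\cD_i:i\in I)$. These cones need not be strongly convex. Each face $\theta$ of $C_J$ is a union of cones of $\Sigma$. We write $\theta^\circ$ for its relative interior and $\theta^*$ for the dual face of $\check C_I$, so that $\dim\theta+\dim\theta^*=d$. Every object attached to $\theta$ below has a counterpart attached to $\theta^*$, obtained by exchanging the two sides.

The $h^*$-polynomial of $\Delta\cap\theta$ is
\[
h_\theta(u)=(1-u)^{\dim\theta}\sum_{n\in\theta\cap N}u^{|\psi(n)|}.
\]
Let $g$ denote Stanley's $g$-polynomial of an Eulerian poset. We define polynomials $\ell_\theta$ by either of the following systems of equations, which are equivalent by \cite[Corollary 8.3]{St}:
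\begin{equation}\label{e:ell}
h_\theta=\sum_{\eta\leq\theta}\ell_\eta\,g([\eta,\theta]),\qquad \ell_\theta=\sum_{\eta\leq\theta}(-1)^{\dim\theta-\dim\eta}h_\eta\,g([\eta,\theta]^{\mathrm{op}}).
\end{equation}

Let $T_\theta$ be the semiprojective toric orbifold with fan $\Sigma|_\theta$ and lattice $N\cap\operatorname{span}\theta$. Let $H_\theta$ be its orbifold cohomology, graded by half the cohomological degree. We abbreviate $H=H_{N_\RR}=H^*_\orb(T_\Delta)$. The Stanley--Reisner presentation (see \cite{BCS}) shows that $H_\theta$ has Hilbert series $h_\theta$ and is spanned by the classes
\[
\phi_n=\prod_\rho D_\rho^{\lfloor n_\rho\rfloor}\cdot\one_{\sum\{n_\rho\}\rho},\qquad n\in\theta\cap N,\qquad\deg\phi_n=|\psi(n)|.
\]
Restriction $H\to H_\theta$ is surjective, and it kills $D_\rho$ and $\one_v$ for $\rho,v\notin\theta$.

Let $A_\theta\subseteq H_\theta$ be the image of the compactly supported orbifold cohomology. By the Bia\l ynicki-Birula decomposition, the latter is spanned by the classes of compact orbit closures. Hence $A_\theta$ is spanned by the $\phi_n$ with $n\in\theta^\circ$.

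\subsection{A Jacobian ring}
Let $X_\theta=\operatorname{Spec}\CC[\theta\cap N]$, with open orbit $O_\theta$. For $j\in J$, let $\check f_j^\theta$ be the part of $\check f_j$ supported on the face $\Delta_j\cap\theta$. Let $X_\theta^\circ$ and $O_\theta^\circ$ be the loci where no $\check f_j^\theta$ vanishes. Fix $\alpha\in(\QQ\cap(0,1))^J$, and let $\LL_\alpha$ be the local system on $X^\circ_\theta$ with de Rham complex $(\check f^\theta)^{-\alpha}\Omega^\bullet$. Its cohomology is an eigenspace in the cohomology of a finite \'etale cover, and so has Hodge and weight filtrations.

Consider the semigroup
\[
K_\theta=\{c=(n,b)\in(\theta\cap N)\times\ZZ^J:\ b_j\geq\psi_j(n)\},\qquad|c|=|b|,
\]
and write $x^n\zeta^b$ for the monomials of $\CC[K_\theta]$. Let $R_\theta$ be the graded quotient of $\CC[K_\theta]$ by the elements
\begin{equation}\label{e:sop}
\zeta_j\check f_j^\theta\quad(j\in J),\qquad\sum_j\zeta_j\,\partial_m\check f_j^\theta\quad(m\in M),
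\end{equation}
where $\partial_mx^n=\langle m,n\rangle x^n$. Finally put
\[
\omega_c=(\alpha)_b\,x^n\,(\check f^\theta)^{-b-\alpha}\,\frac{\dd x}{x}.
\]
The next result is a version of the Griffiths residue calculus; compare \cite{Ba}.

\begin{proposition}\label{p:jac}
Let $e=\dim\theta$.
\begin{enumerate}
\item $H^*(O_\theta^\circ,\LL_\alpha)$ is concentrated in degree $e$. The class of $\omega_c$ lies in $F^{e-|c|}$, and $x^n\zeta^b\mapsto\omega_c$ induces isomorphisms $R^p_\theta\cong\gr_F^{e-p}H^e(O_\theta^\circ,\LL_\alpha)$. The Hilbert series of $R_\theta$ is $h_\theta$.
\item If $n\in\theta^\circ$, the class of $\omega_c$ comes from $H^e_{\mathrm c}(O_\theta^\circ,\LL_\alpha)$.
\item Let $J=[k]$ and $\alpha=(\frac12,\dots,\frac12)$, so that $\theta=N_\RR$ and $H^d(O^\circ_\theta,\LL_\alpha)=H^d(\widetilde T_{\cD})^{(-)}$. If $|c|+|c'|=d$, the cup product of $\omega_c$ and $\omega_{c'}$ depends only on $|c|$ and $c+c'$.
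\end{enumerate}
\end{proposition}

\begin{proof}
(1) In this proof we write $f_j$ for $\check f_j^\theta$. Choose a smooth projective toric compactification $X$ of $O_\theta$ on which each $\Delta_j\cap\theta$ defines a nef divisor $E_j'$. Then $\operatorname{div}f_j=Z_j'-E_j'$. Put $Z'=\sum Z_j'$ and $E_b'=\sum b_jE_j'$. By nondegeneracy, $\partial X+Z'$ has normal crossings.

The multiples of $f^{-\alpha}$ with nonnegative order along every divisor form the sheaf $\mathcal L=f^{-\alpha}\cO(\lfloor E'_\alpha\rfloor-Z')$. By \cite[Theorem 3.2]{EV}, the complex $\Omega^\bullet(\log(\partial X+Z'))\otimes\mathcal L$ computes $H^*(O_\theta^\circ,\LL_\alpha)$. Its stupid filtration degenerates at $E_1$ and induces the Hodge filtration.

Filter $\mathcal M=\mathcal L(*Z')$ by the subsheaves
\[
\mathcal M_r=\sum_{b\in\NN^J,\ |b|\leq r}f^{-\alpha}\cO\Big(\lfloor E'_\alpha\rfloor+\sum b_jZ_j'\Big).
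\]
Filter $\Omega^\bullet(\log\partial X)\otimes\mathcal M$ by letting $F^{e-p}$ have the term $\Omega^{e-r}(\log\partial X)\otimes\mathcal M_{p-r}$ in degree $e-r$. Set $\mathcal S=\bigoplus_{b\in\NN^J}\cO(\lfloor E'_{\alpha+b}\rfloor)\zeta^b$. The map $s\zeta^b\mapsto(\alpha)_b\,sf^{-b-\alpha}$ identifies $\mathcal S/(\zeta_jf_j)_{j\in J}$ with $\gr\,\mathcal M$, and $\partial_m$ acts on it as multiplication by $-\sum\zeta_j\partial_mf_j$. So the associated graded complex is the Koszul complex of $e$ such elements on $\mathcal S/(\zeta_jf_j)$.

The logarithmic complex is a filtered subcomplex. Locally, and up to flat base change, the associated graded inclusion is a tensor product of identity maps and copies of
\[
\big[z\CC[z]\xrightarrow{0}\CC[z]\big]\subset\big[\CC[z,\zeta]/(z\zeta)\xrightarrow{\zeta}\CC[z,\zeta]/(z\zeta)\big].
\]
It is therefore a quasi-isomorphism. The $\zeta_jf_j$ form a regular sequence on $\mathcal S$. Hence $\gr_FH^*(O_\theta^\circ,\LL_\alpha)$ is the hypercohomology of the Koszul complex on $\mathcal S$ of $e+|J|$ elements of the form \eqref{e:sop}.

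Each $E'_{\alpha+b}$ is a nef $\QQ$-divisor, so $\mathcal S$ has no higher cohomology \cite[Theorem 9.3.5]{CLS}. By \eqref{e:cayley}, the polytope of $E'_{\alpha+b}$ is $\theta\cap\{\psi\leq\alpha+b\}$. Since $\psi$ is integral, its lattice points are those of $\theta\cap\{\psi\leq b\}$. Thus $H^0(\mathcal S)=\CC[K_\theta]$, and $\gr_FH^{e-r}$ is the $r$-th Koszul homology of this ring. In particular $\gr_FH^e=R_\theta$, so $R_\theta$ has finite dimension. The normal semigroup ring $\CC[K_\theta]$ is Cohen--Macaulay of dimension $e+|J|$, with Hilbert series $h_\theta(u)/(1-u)^{e+|J|}$. Our $e+|J|$ elements therefore form a regular sequence, and (1) follows.

(2) Replace $\mathcal L$ by its subsheaf of sections of strictly positive order along $\partial X$. The same complexes then compute compactly supported cohomology. Along the toric divisor with primitive vector $m$, the order of $x^nf^{-b-\alpha}$ is
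\[
\langle m,n\rangle+\sum(b_j+\alpha_j)\epsilon_j\geq\sum\alpha_j\epsilon_j,\qquad\epsilon_j=-\min\langle m,\Delta_j\cap\theta\rangle\geq0.
\]
If all $\epsilon_j$ vanish, then $m$ is nonnegative on $\theta$, and so $\langle m,n\rangle>0$. The order is thus positive in all cases.

(3) We may run the proof of (1) on the toric orbifold of $T_{\cD}$. Indeed, the logarithmic complex there pushes forward to the anti-invariant part of the reflexive de Rham complex of $\widetilde T_{\cD}$, which has quotient singularities. Now $\lfloor E'_\alpha\rfloor=0$, so $\mathcal S$ is a sheaf of algebras and $\omega_0$ generates $\Omega^d(\log(\partial X+Z'))\otimes\mathcal L$.

Let $\Theta$ be the sheaf of vector fields logarithmic along $\partial X+Z'$. Contraction with $\omega_0$ identifies the graded logarithmic complex with $\bigwedge^\bullet\Theta$. The quasi-isomorphisms above become maps of differential graded algebras, up to signs depending only on degrees. So, up to such signs, $R_\theta\cong\bigoplus_pH^p(\bigwedge^p\Theta)$ is multiplicative. Under the same contraction, the wedge product of forms of complementary degrees becomes that of polyvector fields, again up to such a sign. This proves (3).
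\end{proof}

\section{Hodge number duality for abelian covers}\label{s:hodge}

Let $Y\to T_\Delta$ be the normalization of $T_\Delta$ in a field generated by finitely many products of rational powers of the $f_i$. Locally $Y$ is the quotient of a polydisc by a finite diagonal group, and $Y_v$ is the image of a coordinate subspace. So each $Y_v$ is a projective rational homology manifold, and \eqref{e:orb} makes sense.

Let $f^{-\alpha}$ be an element of this field, where $\alpha\in[0,1)^k$ has support $I$. Let $H^*_\orb(Y)^\alpha$ be the eigenspace for the character of $f^{-\alpha}$. For a face $\theta^*$ of $\check C_I$, put
\[
B_{\theta^*}=IH^{\dim\theta^*}(X^\circ_{\theta^*},\LL_\alpha).
\]

\begin{theorem}\label{t:formula}
With this notation the following hold.
\begin{enumerate}
\item $IH_{\mathrm c}^*(X^\circ_{\theta^*},\LL_\alpha)=IH^*(X^\circ_{\theta^*},\LL_\alpha)=B_{\theta^*}$. This space is pure of weight $\dim\theta^*$, and $\sum_p\dim\gr_F^pB_{\theta^*}\,u^p=\ell_{\theta^*}(u)$.
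\item $A_\theta$ has Hilbert series $\ell_\theta$. If its part of degree $j$ is given type $(j,j)$, there is a bigraded isomorphism
\begin{equation}\label{e:AB}
H^*_\orb(Y)^\alpha\cong\bigoplus_{\theta\leq C_J}A_\theta\otimes B_{\theta^*}.
\end{equation}
\end{enumerate}
Consequently
\begin{equation}\label{e:formula}
\sum_{p,q}h^{p,q}_\orb(Y)^\alpha\,u^pw^q=\sum_{\theta\leq C_J}w^{\dim\theta^*}\,\ell_\theta(uw)\,\ell_{\theta^*}(u/w).
\end{equation}
\end{theorem}

\begin{proof}
The fan of $T^I=T_\Delta\setminus\bigcup_{i\in I}E_i$ has support $C_J$, so there is a proper toric map $\varpi:T^I\to X_{\check C_I}$. The preimage of $X^\circ_{\check C_I}$ is $U_I=T_\Delta\setminus\bigcup_{i\in I}(E_i\cup Z_i)$.

Let $V\subseteq T_\Delta$ be the orbit closure of a cone $\sigma\subseteq C_J$. In orbifold charts, $V\setminus U_I$ is a normal crossings divisor, and $\LL_\alpha$ has monodromy $e^{\pm2\pi\ii\alpha_i}\neq1$ around each branch. So the extension by zero of $\LL_\alpha$ from $V\cap U_I$ to $V$ equals its derived direct image, and
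\begin{equation}\label{e:clean}
H^*_{\mathrm c}(V\cap U_I,\LL_\alpha)=H^*(V\cap U_I,\LL_\alpha).
\end{equation}
Since $Y$ is normal, the $\alpha$-eigensheaf of the direct image of $\CC_Y$ is the extension by zero of $\LL_\alpha$ from $U_I$. Thus $H^*(Y_v)^\alpha$ is the group \eqref{e:clean} for $V=T_v$ if $v\in C_J$, and it is zero otherwise.

We recall two facts about toric varieties \cite{BB2,dCMM}. First, the intersection complex of $X_{\theta^*}$, normalized to start in degree $0$, has constant cohomology sheaves of Tate type along each orbit $O_\eta$. Their Hilbert series is $g([\eta,\theta^*]^{\mathrm{op}})$. Second, for a proper toric map with connected fibres and simplicial source, the direct image of the constant sheaf is a sum of shifted Tate twists of intersection complexes of orbit closures.

(1) Choose $\sigma\subseteq\theta$ with $\dim\sigma=\dim\theta$. Then $V\cap T^I\to X_{\theta^*}$ is proper and birational. By the decomposition theorem, the map $IH^*_{\mathrm c}\to IH^*$ is a direct summand of the isomorphism \eqref{e:clean}. It is therefore an isomorphism, and these groups are pure. As $X^\circ_{\theta^*}$ is affine, Artin vanishing concentrates them in the middle degree.

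Apply Proposition \ref{p:jac}(1) to the dual local system. By Poincar\'e duality, $H_{\mathrm c}^*(O^\circ_\eta,\LL_\alpha)$ lies in degree $\dim\eta$, and the dimensions of its pieces $\gr_F^p$ are the coefficients of $h_\eta$. Summing over the orbits of $X_{\theta^*}$ gives the second expression for $\ell_{\theta^*}$ in \eqref{e:ell}.

(2) Put $\cF=\bigoplus_{v\in C_J}\mathrm R\varpi_*\QQ_{T_v\cap T^I}[-2\age v](-\age v)$. Near $O_{\theta^*}$, the map $\varpi$ is the product of $O_{\theta^*}$ with the affinization of $T_\theta$. Let $\iota$ be the inclusion of this orbit. The stalks of $\iota^*\cF$ are then $H_\theta$, and those of $\iota^!\cF$ are the compactly supported orbifold cohomology of $T_\theta$. The map $\iota^!\to\iota^*$ vanishes on the cohomology sheaves of the intersection complex of every other orbit closure. So the multiplicity space of $IC_{X_{\theta^*}}$ is the image $A_\theta$, and
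\begin{equation}\label{e:decomp}
\cF\cong\bigoplus_\theta A_\theta\otimes IC_{X_{\theta^*}}
\end{equation}
as complexes of Hodge modules. Taking stalks shows that the Hilbert series of the $A_\theta$ satisfy the first system in \eqref{e:ell}. Restricting to $X^\circ_{\check C_I}$, tensoring with $\LL_\alpha$ and taking cohomology gives \eqref{e:AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Complex conjugation replaces $\LL_\alpha$ by its dual, whose exponent has the same support. Theorem \ref{t:formula}(1), applied on both sides, therefore gives $\ell_\theta(u)=u^{\dim\theta}\ell_\theta(1/u)$, and likewise for $\theta^*$. Replace $u$ by $1/u$ in \eqref{e:formula} and multiply by $u^d$. The result is
\[
\sum_\theta w^{\dim\theta}\,\ell_{\theta^*}(uw)\,\ell_\theta(u/w),
\]
which is \eqref{e:formula} for the dual nef partition and the subset $J=I^c$.

The characters occurring in a cover between $\widehat T_\Delta$ and $\widetilde T_\Delta$ form a subgroup containing the character $[k]$. They are thus permuted by $I\mapsto I^c$. Finally, for $I=\emptyset$ or $[k]$ the sum \eqref{e:formula} has a single term, and $\ell_{N_\RR}=h^*_\Delta$, $\ell_{M_\RR}=h^*_{\cD}$.
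\end{proof}

\begin{example}
Let $T_\Delta=\mathbb P^3$ and $k=4$. Here $h^*_{\cD}=1+9u+9u^2+u^3$, so $h^{2,1}(\widetilde T_\Delta)=9$. If $|I|=3$, then $\check C_I$ is a half-space and
\[
\ell_{\check C_I}=(1+6u+3u^2)-(1+4u+u^2)=2u+2u^2.
\]
Each of these four eigenspaces has $h^{2,1}=2$, and each of their mirrors has $h^{1,1}=2$. Altogether $h^{2,1}(\widehat T_\Delta)=h^{1,1}(\widehat T_{\cD})=17$.
\end{example}

\begin{remark}\label{r:false}
For $I=[k]$ only the sector $v=0$ contributes. If $d$ is odd and $T_\Delta$ is singular, the ordinary Hodge numbers therefore satisfy
\[
\sum_ph^{p,p}(\widetilde T_\Delta)=\chi(T_\Delta)<h^*_\Delta(1)=\sum_ph^{d-p,p}(\widetilde T_{\cD}).
\]
So in odd dimensions \eqref{e:HL} holds if and only if both bases are smooth. It fails, for instance, for $T_\Delta=\mathbb P(1,1,1,1,2)\times\mathbb P^1$.
\end{remark}

\section{Quantum cohomology and hypergeometric series}\label{s:quantum}

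We now set up the two sides of Theorem \ref{t:B}. From here on all nonzero exponents $\alpha_i$ equal $\frac12$.

\subsection{The quantum connection}\label{s:pre}
We regard $f_i(x^2)$ as a section of $\cO(2E_i)$ on $\cT$. Let $\cP$ be the fibre product over $\cT$ of the bundles $\mathbb P(\cO\oplus\cO(E_i))$. It is a projective toric orbifold, with the same set of sectors and the same ages as $\cT$. Its fibre coordinates $y_i,y_i'$ define toric divisors $P_i,P_i'$ with $P_i\sim P_i'+E_i$. Each $P_i$ is nef and pulled back from the coarse space, and $-K_\cP=\sum2P_i$. Put
\begin{equation}\label{e:W}
\cW=\{y_i^2=(y_i')^2f_i(x^2)\text{ for all }i\}\subset\cP.
\end{equation}
By nondegeneracy $\cW$ is a smooth Calabi--Yau orbifold. It is disjoint from the $P_i'$, and the projection $\pi:\cW\to\cT$ is a $(\ZZ/2)^k$-cover.

Let $W$ be the coarse space of $\cW$. The composite of $\pi$ with the toric map $x\mapsto x^2$ is a Galois cover $W\to T_\Delta$ with group $(\ZZ/2)^{d+k}$. It factors through $Y=\widehat T_\Delta$ and through $Y=\widetilde T_\Delta$. All three covers have ramification index two over each branch divisor, so $W\to Y$ is \'etale in codimension one. If $G$ is the Galois group of $W\to Y$, then $[\cW/G]$ is the canonical orbifold of $Y$, and $H^*_\orb(Y)$ is the $G$-invariant part of the Chen--Ruan cohomology of $\cW$.

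A $G$-torsor on a twisted curve of genus zero is trivial if its monodromy is trivial at all markings but one. Hence $H^*_\orb(Y)$ is closed under the quantum product of $[\cW/G]$, and this product agrees with that of $\cW$. For a smooth base this is the untwisted theory of \cite{LLY2}.

We use $\pi^*$ to identify $H$ with $H^*_\orb(\widehat T_\Delta)^{(\emptyset)}$. For $\tau\in H^2(T_\Delta,\CC)$, the quantum connection is $\nabla_D=\partial_D+D\star_\tau$. It preserves each eigenspace. For dual bases $\epsilon_j,\epsilon^j$ and the descendant class $\bar\psi$, put
\[
L_\tau\phi=e^\tau\Big(\phi+\sum_{\beta\neq0}\sum_je^{\tau\cdot\beta}\Big\langle\phi,\frac{\epsilon_j}{1-\bar\psi}\Big\rangle^{\cW}_{0,2,\beta}\epsilon^j\Big).
\]
This is the usual fundamental solution: $\dd(L\phi)=L\nabla\phi$ (see \cite[\S2]{I2}). It preserves $H$. Since $\cW$ is Calabi--Yau, $L_\tau-1$ strictly raises degrees.

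\subsection{The periods}
Write
\[
\check f_i=1-\sum_{\rho\in S_i}a_\rho x^\rho,\qquad a_\rho=e^{\lambda_\rho},\qquad t=\sum_\rho(\lambda_\rho-\log4)D_\rho,\qquad q^\beta=e^{t\cdot\beta},
\]
and set $a^n=\prod a_\rho^{n_\rho}$ for $n\in N$. Let $\cU\subset\CC^S$ be the set of $\lambda$ for which $-\operatorname{Re}t$ lies in a fixed, sufficiently deep translate of the ample cone. We shall shrink it finitely many times.

For $\rho\in S_i$ put $\bar\rho=(\rho,e_i)\in N\times\ZZ^k$. The Newton polytope of the principal determinant of $\{\bar\rho\}\cup\{e_i\}$ is the secondary polytope \cite[Chapter 10]{GKZ}. On $\cU$ the monomial of the triangulation induced by $\Sigma$ dominates the others. So the $\check f_i$ are nondegenerate on $\cU$.

Fix a face $\theta$ of $C_J$, and let $\rho$ range over $S\cap\theta$. Direct differentiation shows that the classes of the forms $\omega_c$ satisfy
\begin{align}
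\partial_{a_\rho}\omega_c&=\omega_{c+\bar\rho},\label{e:R1}\\
0&=\langle m,n\rangle\,\omega_c+\textstyle\sum_\rho\langle m,\rho\rangle\,a_\rho\,\omega_{c+\bar\rho}&&(m\in M),\label{e:R2}\\
\omega_{c+e_j}&=(b_j+\tfrac12)\,\omega_c+\textstyle\sum_{\rho\in S_j}a_\rho\,\omega_{c+\bar\rho}&&(j\in J).\label{e:R3}
\end{align}
The terms of top degree in \eqref{e:R2} and \eqref{e:R3} span the ideal generated by \eqref{e:sop}. By Proposition \ref{p:jac}(1), these two families therefore span all linear relations among the classes $\omega_c$.

These equations form a better behaved GKZ system in the sense of \cite{BH2,I2}. We solve it by the following series, which extend the $B$-series of \cite{LLY1}. Put $\Upsilon(r,D)=\Gamma(1-\{-r\}+D)/\Gamma(1+r+D)$, and for $c=(n,b)\in K_\theta$ define
\[
\cI^\theta_c=e^t\sum_\nu\ \prod_\rho a_\rho^{\nu_\rho}\,\Upsilon(\nu_\rho,D_\rho)\ \prod_{j\in J}(\tfrac12+E_j)_{b_j+\nu(S_j)}\cdot\one_{\sum\{-\nu_\rho\}\rho}\ \in H_\theta.
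\]
Here $\nu(S_j)=\sum_{\rho\in S_j}\nu_\rho$. The sum is over the $\nu\in\QQ^{S\cap\theta}$ such that $\sum\nu_\rho\rho=-n$ and $\{\rho:\nu_\rho\notin\NN\}$ spans a cone of $\Sigma$. When $\theta=N_\RR$ we omit it from the notation.

A nef class is a nonnegative combination of the toric divisors outside any given cone. Consequently,
\begin{equation}\label{e:mori}
\text{if }\{\rho:D_\rho\cdot\beta<0\}\text{ spans a cone, then }\beta\text{ lies in the Mori cone.}
\end{equation}
This applies to the class with $D_\rho\cdot\beta=\nu_\rho+n_\rho$. So $a^ne^{-t}\cI_c^\theta$ is a series in the $q^\beta$, with $\beta$ in the Mori cone and of bounded denominator. The Gamma factors are balanced, so Stirling's formula bounds the coefficients exponentially in $\beta$, at a rate independent of $c$. The series thus converge on $\cU$. For $c=(n,\psi(n))$ the constant term is
\begin{equation}\label{e:lead}
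\lim_{q\to0}a^ne^{-t}\cI^\theta_c=\phi_n+(\text{terms of lower degree}),
\end{equation}
and there are no lower terms if all $n_\rho\leq1$.

\begin{proposition}\label{p:Pi}
The assignment $\omega_c\mapsto\cI_c^\theta$ defines an isomorphism $\Pi_\theta$ from the Gauss--Manin bundle $H^{\dim\theta}(O^\circ_\theta,\LL_\alpha)$ on $\cU$ to the trivial flat bundle with fibre $H_\theta$. The restriction map $B_\theta\to H^{\dim\theta}(O^\circ_\theta,\LL_\alpha)$ is injective, and $\Pi_\theta(B_\theta)=A_\theta$.
\end{proposition}

\begin{proof}
The operator $a_\rho\partial_{a_\rho}$ multiplies the term indexed by $\nu$ by $\nu_\rho+D_\rho$. We have $(r+D)\Upsilon(r,D)=\Upsilon(r-1,D)$. Also $D$ divides $\Upsilon(r,D)$ when $r$ is a negative integer, so terms that leave the range of summation vanish. This gives \eqref{e:R1} for the series. Then \eqref{e:R2} follows from $\sum\langle m,\rho\rangle(\nu_\rho+D_\rho)=-\langle m,n\rangle$, and \eqref{e:R3} follows from $(x)_{r+1}=(x+r)(x)_r$. So $\Pi_\theta$ is well defined and flat. It is surjective by \eqref{e:lead}, and both bundles have rank $h_\theta(1)$.

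Let $n\in\theta^\circ$. For each $\nu$ in the sum, the cone spanned by $\{\rho:\nu_\rho\notin\NN\}$ meets $\theta^\circ$. Otherwise it lies in a facet, and the inner normal $m$ of that facet gives $0>-\langle m,n\rangle=\sum\nu_\rho\langle m,\rho\rangle\geq0$. Hence $\cI^\theta_c$ takes values in $A_\theta$. By \eqref{e:lead} these series span $A_\theta$.

The corresponding classes $\omega_c$ come from compactly supported cohomology by Proposition \ref{p:jac}(2), and so they lie in the image of $B_\theta$. Thus this image contains $\Pi_\theta^{-1}(A_\theta)$. Since $\dim B_\theta=\ell_\theta(1)=\dim A_\theta$, the remaining assertions follow.
\end{proof}

\subsection{The mirror map}
We use the mirror theorem for toric complete intersections in the following form.

\begin{theorem}[{\cite[Theorem 31]{CCIT1}, \cite[Theorem 22 and \S5]{CCIT2}}]\label{t:ccit}
Let $\cP$ be a projective toric orbifold with toric divisors $D_\varrho$, whose twisted sectors have integral age at least $2$. Let $\cW\subset\cP$ be a smooth Calabi--Yau complete intersection of nef line bundles $\mathsf L_i$ pulled back from the coarse space. For a sector $v$ and $\mathsf t\in H^2(\cP)$, let $\mathsf I_v$ be the restriction to $\cW$ of
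\[
e^{\mathsf t}\sum_\beta e^{\mathsf t\cdot\beta}\prod_\varrho\Upsilon(\nu_\varrho,D_\varrho)\prod_i(1+\mathsf L_i)_{\mathsf L_i\cdot\beta}\cdot\one_{\sum\{-\nu_\varrho\}\varrho},\qquad\nu_\varrho=D_\varrho\cdot\beta-v_\varrho.
\]
The sum is over the $\beta\in H_2(\cP,\QQ)$ for which $\{\varrho:\nu_\varrho\notin\NN\}$ spans a cone. Let $\tau$ be the quotient of the components of $\mathsf I_0$ of degrees $1$ and $0$. Then $L_\tau^{-1}\mathsf I_v$ has no component of degree greater than $\age v$.
\end{theorem}

To obtain this form, note that $\mathsf I_v$ is a first derivative of the extended $I$-function. It is therefore tangent to Givental's cone, and the bound on degrees is homogeneity. See also \cite[Proposition 2.4 and \S4]{I2}.

Apply the theorem to \eqref{e:W} with $\mathsf t=t+\sum s_iP_i'$. Since $P_i'|_\cW=0$, the terms with $P_i'\cdot\beta<0$ vanish, and we may set $e^{s_i}=0$. In the remaining terms $P_i\cdot\beta=E_i\cdot\beta$. The identity
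\[
(1+2E_i)_{2r}/(1+E_i)_r=4^r(\tfrac12+E_i)_r
\]
now shows that $\mathsf I_v$ becomes $a^v\cI_{(v,\psi(v))}$. We define the \emph{mirror map} $\tau=t+O(q)$ as the quotient of the components of $\cI_0$ of degrees $1$ and $0$.

\begin{corollary}\label{c:mirror}
For every $c\in K_{N_\RR}$ we have $L_\tau^{-1}\cI_c\in H^{\leq|c|}$. The operator $L_\tau|_H$ converges on $\cU$.
\end{corollary}

\begin{proof}
Every $c$ is the sum of some $(v,\psi(v))$ and of $|c|-\age v$ vectors of the form $\bar\rho$ or $e_i$. By \eqref{e:R1} and \eqref{e:R3}, $\cI_c$ is obtained from $\cI_{(v,\psi(v))}$ by a differential operator of that order. Since $\nabla$ raises degrees by at most one, the first claim follows.

Choose points $n$ for which the $\phi_n$ form a basis of $H$. The matrix with columns $a^ne^{-t}\cI_{(n,\psi(n))}$ converges. It is the product of $e^{-t}L_\tau$, which is block unipotent, and a matrix which is block triangular in the opposite direction and has invertible constant term. The factors of such a Gauss decomposition are rational functions of the entries, so they converge as well.
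\end{proof}

Comparing dimensions, we see that $\Phi=L_\tau^{-1}\Pi$ maps $F^{d-p}$ onto $H^{\leq p}$. This proves Theorem \ref{t:B} for $I=\emptyset$.

\section{Mirror symmetry for each character}\label{s:all}

The other eigenspaces do not come from $\cP$, so Theorem \ref{t:ccit} does not apply to them. In this section we express their quantum connection in terms of the one on $H$.

\subsection{Two-pointed quasimaps}
By the divisor equation $\nabla=\dd+\dd\sS$, where
\[
(\sS(\tau)\phi,\phi')=(\tau\cup\phi,\phi')+\sum_{\beta\neq0}e^{\tau\cdot\beta}\langle\phi,\phi'\rangle^\cW_{0,2,\beta}.
\]
The equations \eqref{e:W} in Cox coordinates present $\cW$ as a GIT quotient of an affine complete intersection. Let $Q_\beta(\cW)$ be the moduli stack of $0^+$-stable quasimaps of genus zero and class $\beta$ with two markings \cite{CCK}. Its curves are chains with a marking at each end. Its virtual class defines an operator $\sS_\beta$ on the Chen--Ruan cohomology of $\cW$. This operator has type $(1,1)$ and commutes with $(\ZZ/2)^{d+k}$.

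Write the small quasimap $I$-function as $\mathsf F+\mathsf G/z+O(z^{-2})$. Here $\mathsf F$ and $\mathsf G$ are the components of $e^{-\mathsf t}\mathsf I_0$ of degrees $0$ and $1$ \cite{CCK,Wa}. Zhou's wall-crossing theorem \cite{Zh} applies to every smooth projective GIT quotient stack of an affine local complete intersection, and to arbitrary insertions. It says that, up to constant and linear terms, the genus zero quasimap potential is the descendant Gromov--Witten potential shifted by $(1-\mathsf F)\bar\psi+\mathsf G$.

Take quadratic terms and apply the dilaton and divisor equations. All quasimaps to $\cW$ have $P_i'\cdot\beta\geq0$, so we may again set $e^{s_i}=0$. We obtain
\begin{equation}\label{e:wall}
\sS(\tau(t))=t\cup{}+\sum_{\beta\neq0}q^\beta\,\sS_\beta.
\end{equation}
Here and below, $\beta$ satisfies $P_i'\cdot\beta=0$ for all $i$. By \eqref{e:mori} for $\cP$, a nef line bundle has nonnegative degree on every component of a quasimap.

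\begin{lemma}\label{l:vanish}
If $E_i\cdot\beta>0$ for some $i\in I$, then $\sS_\beta$ vanishes on $H^*_\orb(\widehat T_\Delta)^{(I)}$.
\end{lemma}

\begin{proof}
We use a two-pointed version of the argument of \cite[Proposition 2.4]{I2}. Let $\cW'\supset\cW$ be obtained by omitting the $i$-th equation in \eqref{e:W}. On a curve of $Q_\beta(\cW')$, the divisor $2P_i$ induces a line bundle $\mathsf L$ which descends to the coarse curve $C$. It has nonnegative degree on each component and positive total degree. Since $\omega_C(p_1+p_2)$ is trivial,
\[
H^1(C,\mathsf L(-p_1-p_2))=H^0(C,\mathsf L^{-1})^\vee=0.
\]
So the spaces $H^0(C,\mathsf L)$ form a vector bundle $\mathcal V$, and there is an exact sequence of vector bundles
\[
0\to\mathcal V'\to\mathcal V\to\mathrm{ev}_1^*\cO(2P_i)\oplus\mathrm{ev}_2^*\cO(2P_i)\to0.
\]

The omitted equation is a section of $\mathcal V$ with zero locus $Q_\beta(\cW)$. Its localized Euler class takes $[Q_\beta(\cW')]^{\mathrm{vir}}$ to $[Q_\beta(\cW)]^{\mathrm{vir}}$ \cite{KKP}. Its image in the quotient bundle is the pullback of the equation of $\cW$ by the two evaluation maps. Hence $\mathrm{ev}_*[Q_\beta(\cW)]^{\mathrm{vir}}$ is the restriction of the class
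\[
\mathrm{ev}_*\big(e(\mathcal V')\cap[Q_\beta(\cW')]^{\mathrm{vir}}\big)
\]
from the square of the inertia stack of $\cW'$. On $\cW'$ the involution $y_i\mapsto-y_i$ belongs to a $\CC^*$-action, so it acts trivially on cohomology. Therefore $\sS_\beta$ kills all classes which are anti-invariant under it.
\end{proof}

\begin{lemma}\label{l:tensor}
Let $\mathsf s$ be cup product with a class in $H^2(T_\Delta)$, or an operator $\sS_\beta$ with $E_i\cdot\beta=0$ for all $i\in I$. Then $\mathsf s|_H$ descends to $H_\theta$ and preserves $A_\theta$ for every face $\theta$ of $C_J$. Under \eqref{e:AB}, $\mathsf s$ acts on $H^*_\orb(\widehat T_\Delta)^{(I)}$ as $\bigoplus_\theta\mathsf s|_{A_\theta}\otimes1$.
\end{lemma}

The identifications of $H$ used in Section \ref{s:hodge} and in \S\ref{s:pre} differ by the factor $2^j$ on $H^{2j}(T_v)$. This rescaling descends to $H_\theta$ and preserves $A_\theta$, and we absorb it into \eqref{e:AB}.

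\begin{proof}
The square roots of the $f_i$ with $i\in I$ define a cover $Y\to T_\Delta$ and a Galois \'etale cover $r:\widehat X\to X^\circ_{\check C_I}$. Put $\mathsf Y=\coprod_vY_v$, and let $\mathsf Y^\circ$ be its part over $U_I$. Then $\mathsf Y^\circ$ is proper over $\widehat X$. The direct image of its constant sheaf, shifted by ages, is $r^*\cF$.

The operator $\sS_\beta$ on $H^*(\mathsf Y)$ is given by a Galois invariant cycle supported on the image of $Q_\beta(\cW)$ in $\mathsf Y\times\mathsf Y$. For $i\in I$, the bundles induced by $E_i$, $P_i$ and $P_i'$ are trivial on every curve of $Q_\beta(\cW)$, so their sections are constant. The locus over $U_I$ is defined by the nonvanishing of sections of products of these bundles, and the map to $\widehat X$ is given by ratios of such sections. So if one marking maps to $\mathsf Y^\circ$, then both do, and they have the same image in $\widehat X$.

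The cycle thus restricts to a cycle on $\mathsf Y^\circ\times_{\widehat X}\mathsf Y^\circ$. Since $\mathsf Y^\circ$ is a rational homology manifold, convolution \cite[\S8.6]{CG} turns it into a Galois equivariant morphism
\[
\tilde{\mathsf s}:r^*\cF\to r^*\cF[2].
\]
The restriction $H^*(\mathsf Y)\to H^*(\mathsf Y^\circ)$ intertwines $\mathsf s$ and $\tilde{\mathsf s}$. Cup product with a divisor is also induced by such a morphism. By \eqref{e:clean}, this restriction is an isomorphism on the $(I)$-eigenspaces.

Decompose $\tilde{\mathsf s}$ using \eqref{e:decomp}. Its components are invariant classes in the groups $\mathrm{Ext}^j$, $j\geq0$, between the pullbacks of the intersection complexes in perverse normalization. By Theorem \ref{t:formula}(1), the $(I)$-eigenspace of the cohomology of each of these perverse sheaves lies in degree $0$. So the components with $j>0$ act on it by zero. The components with $j=0$ descend to $X^\circ_{\check C_I}$, where the intersection complexes are simple and pairwise non-isomorphic. They are therefore given by endomorphisms $\mathsf s_\theta$ of the $A_\theta$, and $\mathsf s$ acts on the eigenspace as $\bigoplus\mathsf s_\theta\otimes1$.

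Finally, take the stalk $H_\theta$ of $r^*\cF$ at a point over $O^\circ_{\theta^*}$. The surjection $H\to H_\theta$ intertwines $\mathsf s$ with the stalk of $\tilde{\mathsf s}$. The latter preserves $A_\theta$, because this is the image of $\iota^!\cF\to\iota^*\cF$. It acts there by $\mathsf s_\theta$, because higher self-extensions of a constant sheaf vanish on stalks.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
The \emph{truncation} of a series in the $q^\beta$ is obtained by deleting the terms with $E_i\cdot\beta>0$ for some $i\in I$. Since the $E_i$ are nef, truncation is a ring homomorphism. It commutes with differentiation and preserves convergence.

By Lemma \ref{l:tensor}, the truncation of $\tau^*\nabla$ on $H$ induces a connection $\nabla^\theta$ on $H_\theta$ which preserves $A_\theta$. By \eqref{e:wall} and the two lemmas,
\begin{equation}\label{e:Aside}
\big(H^*_\orb(\widehat T_\Delta)^{(I)},\tau^*\nabla\big)\cong\bigoplus_\theta(A_\theta,\nabla^\theta)\otimes B_{\theta^*},
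\end{equation}
with $B_{\theta^*}$ constant. In particular $\tau^*\nabla$ converges. On the dual side the decomposition \eqref{e:decomp} does not depend on $\lambda$, so
\begin{equation}\label{e:Bside}
\big(H^*_\orb(\widehat T_{\cD})^{(J)},\nabla^{\mathrm{GM}}\big)\cong\bigoplus_\theta(B_\theta,\nabla^{\mathrm{GM}})\otimes A_{\theta^*},
\end{equation}
with $A_{\theta^*}$ constant. It remains to compare $A_\theta$ with $B_\theta$.

Write the truncation of $L_\tau|_H$ as $e^t\sum q^\beta L_\beta$, with $L_0=1$. For an ample class $D$, the equation $\dd L=L\,\dd\sS$ reads
\[
(D\cdot\beta+\operatorname{ad}D)L_\beta=\sum_{\beta'\neq0}(D\cdot\beta')\,L_{\beta-\beta'}\,\sS_{\beta'}.
\]
Since $\operatorname{ad}D$ is nilpotent, induction shows that each $L_\beta$ lies in the algebra generated by the operators of Lemma \ref{l:tensor}. So the truncation of $L_\tau$ induces an automorphism $L^\theta$ of $H_\theta$, which preserves $A_\theta$ and trivializes $\nabla^\theta$.

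Let $c\in K_\theta$, and regard it as an element of $K_{N_\RR}$ with $b_i=0$ for $i\in I$. We claim that the truncation of $\cI_c$ has image $\cI_c^\theta$ in $H_\theta$. A term which survives has $\nu_\rho\in\NN$ for all $\rho\notin\theta$, and $\nu(S_i)=E_i\cdot\beta=0$ for $i\in I$. So $\nu$ is supported on $C_J$. Pairing $\sum\nu_\rho\rho=-n$ with a point in the relative interior of $\theta^*$ then shows that $\nu$ is supported on $\theta$. This proves the claim.

Corollary \ref{c:mirror} now gives $(L^\theta)^{-1}\cI_c^\theta\in H_\theta^{\leq|c|}$. So the flat isomorphism $(L^\theta)^{-1}\Pi_\theta$ maps $F^{\dim\theta-j}$ into $H_\theta^{\leq j}$. It maps onto this subspace, since the dimensions agree by Proposition \ref{p:jac}(1). By Proposition \ref{p:Pi} and strictness of the Hodge filtration, it restricts to an isomorphism
\[
(B_\theta,\nabla^{\mathrm{GM}})\cong(A_\theta,\nabla^\theta),\qquad F^{\dim\theta-j}B_\theta\cong A_\theta^{\leq j}.
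\]

By Theorem \ref{t:formula} and the symmetry of $\ell_{\theta^*}$, we can choose isomorphisms of vector spaces $A_{\theta^*}^{\,l}\cong B_{\theta^*}^{\dim\theta^*-l,\,l}$. Tensoring identifies \eqref{e:Bside} with \eqref{e:Aside}. The summand $A_\theta^j\otimes B_{\theta^*}^{\dim\theta^*-l,\,l}$ has type $(p,q)=(j+\dim\theta^*-l,\ j+l)$. It corresponds to $\gr_F^{\dim\theta-j}B_\theta\otimes A^{\,l}_{\theta^*}$, which has Hodge degree $d-p$ and weight $\dim\theta+2l=d-p+q$. This proves Theorem \ref{t:B}.\qed

\section{Polarizations and lattices}\label{s:lattice}

We return to $I=\emptyset$ and to the isomorphism $\Phi=L_\tau^{-1}\Pi$. On $H$ put
\[
[\phi,\phi']=\big((-1)^{\deg}\phi,\phi'\big),
\]
where $(\ ,\ )$ is the orbifold Poincar\'e pairing of $\cT$. This is the polarization of the A-model, and $L_\tau$ preserves it \cite[\S2]{I2}.

The group $K(\cT)$ is spanned by the line bundles $\cO(h)=\cO(\sum h_\rho D_\rho)$ \cite{BH1}. Define classes in $H$, sector by sector, by
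\[
\Ch(\cO(h))|_{\cT_v}=e^{2\pi\ii\sum h_\rho(D_\rho-v_\rho)},\qquad\widehat\Gamma|_{\cT_v}=\prod_\rho\Gamma(1-v_\rho+D_\rho)\prod_i\frac{4^{-E_i}\sqrt\pi}{\Gamma(\frac12+E_i)}.
\]
All products in this section are ordinary cup products on the inertia stack. With this product, $\Ch$ is a ring isomorphism $K(\cT)\otimes\CC\cong H$.

By the duplication formula, the $i$-th factor on the right is $\Gamma(1+E_i)/\Gamma(1+2E_i)$. So $\widehat\Gamma$ is the Gamma class of $\cW$. Put $\Psi(V)=\widehat\Gamma\Ch(V)$. The flat sections $L_\tau^{-1}\Psi(V)$ form Iritani's $\widehat\Gamma$-lattice \cite{I1}. The reflection formula and Kawasaki's Riemann--Roch theorem give
\begin{equation}\label{e:RR}
[\Psi(V),\Psi(V')]=(2\pi\ii)^d\,2^{-k}\,\chi(\pi^*V,\pi^*V').
\end{equation}

Let $\check U\subset T_{\cD}$ be the complement of the branch divisor. Let $\Lambda$ be the $d$-th homology of $\check U$ with coefficients in the sign local system over $\ZZ[1/2]$. The proof of \eqref{e:clean} works over $\ZZ[1/2]$. So $\Lambda$ equals both the corresponding Borel--Moore homology and $H_d(\widetilde T_{\cD},\ZZ[1/2])^{(-)}$. It is free because $\check U$ is affine, and it carries a $\ZZ[1/2]$-valued intersection form. The dual form on cohomology is $Q(\omega,\omega')=\frac12\int_{\widetilde T_{\cD}}\omega\cup\omega'$.

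\begin{theorem}\label{t:lattice}
We have $Q(\omega,\omega')=\pm(2\pi\ii)^d[\Phi\omega,\Phi\omega']$. The formula
\begin{equation}\label{e:gammaV}
\int_{\gamma_V}\omega=[\Pi\omega,\Psi(V)]
\end{equation}
defines an isomorphism $V\mapsto\gamma_V$ from $K(\cT)\otimes\ZZ[1/2]$ onto $\Lambda$, and $\gamma_V\cdot\gamma_{V'}=\pm2^{-k}\chi(\pi^*V,\pi^*V')$. The signs do not depend on the classes.
\end{theorem}

A priori \eqref{e:gammaV} defines a flat section $\gamma_V$ of $\Lambda\otimes\CC$. We first identify it for $V=\cO$. For real $\lambda\in\cU$, consider the chamber
\[
\gamma_\RR=\{x=e^m:\ m\in M_\RR,\ \check f_i(x)>0\text{ for all }i\}.
\]
It is bounded and convex in the coordinate $m$. With the positive square root, it defines a flat section of $\Lambda$.

\begin{lemma}\label{l:real}
We have $\gamma_\cO=\gamma_\RR$.
\end{lemma}

\begin{proof}
There is a constant $\kappa\in H$ with $\int_{\gamma_\RR}\omega=[\Pi\omega,\kappa]$, and we must show that $\kappa=\widehat\Gamma$. Fix a sector $v$, with inverse sector $v'$. Let $\lambda=\lambda^0-s\xi$, where $\sum\xi_\rho D_\rho$ is ample, $\lambda^0$ varies in a bounded open subset of $\RR^S$, and $s\to\infty$.

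The form $\omega_{(v,b)}$ is defined for every $b\in\ZZ^k$. First take $b_i\leq-|S_i|$, and put $r_i=\frac12-b_i-|S_i|>0$. The period is then the convergent integral over the chamber \cite[Chapter 3]{AK}. Consider the Dirichlet measure on $\RR_{>0}^S$,
\[
\dd\mu=\prod_i\frac{(1-\sum_{\rho\in S_i}y_\rho)_+^{r_i-1}}{\Gamma(r_i)}\,\dd y,\qquad\int\prod_\rho y_\rho^{z_\rho}\,\dd\mu=\frac{\prod_\rho\Gamma(1+z_\rho)}{\prod_i\Gamma(\frac12-b_i+\sum_{\rho\in S_i}z_\rho)}.
\]
The set $\{y:y_\rho\geq a_\rho x^\rho\text{ for all }\rho\}$ has measure $\prod_i\check f_i(x)_+^{-b_i-1/2}/\Gamma(\frac12-b_i)$. Also $(\frac12)_{b_i}\Gamma(\frac12-b_i)=(-1)^{b_i}\sqrt\pi$. By Fubini's theorem,
\[
\int_{\gamma_\RR}\omega_{(v,b)}=(-1)^{|b|}\pi^{k/2}\int\dd\mu(y)\int_{P(h)}e^{\langle m,v\rangle}\,\dd m,
\]
where $h_\rho=\log y_\rho-\lambda_\rho$ and $P(h)=\{m:\langle m,\rho\rangle\leq h_\rho\text{ for all }\rho\}$.

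Fix a small $\epsilon>0$. Where all $y_\rho\geq e^{-\epsilon s}$, the class of $h/s$ stays in a compact subset of the ample cone. There the Duistermaat--Heckman formula evaluates the inner integral. The face on which $v$ is maximal dominates, and we get
\begin{equation}\label{e:DH}
a^v\int_{P(h)}e^{\langle m,v\rangle}\,\dd m=\int_{\cT_v}\frac{e^{-\sum\lambda_\rho D_\rho}\prod_\rho y_\rho^{v_\rho+D_\rho}}{\prod_{\rho\in\sigma(v)}(v_\rho+D_\rho)}+O(e^{-\epsilon's})
\end{equation}
for some $\epsilon'>0$. On the whole support of $\mu$ we have $P(h)\subseteq P(-\lambda)$, and $a^ve^{\langle m,v\rangle}\leq1$ on this polytope. So the left side and the main term of \eqref{e:DH} are everywhere $O((s+\sum|\log y_\rho|)^d)$. The integral of this bound over the region where some $y_\rho<e^{-\epsilon s}$ is exponentially small. Hence $a^v\int_{\gamma_\RR}\omega_{(v,b)}=p_b(\lambda)+o(1)$ uniformly in $\lambda^0$, where
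\[
p_b(\lambda)=(-1)^{|b|}\int_{\cT_v}e^{-t}\prod_\rho\Gamma(1-v'_\rho+D_\rho)\prod_i\frac{4^{-E_i}\sqrt\pi}{\Gamma(\frac12-b_i+\psi_i(v)+E_i)}.
\]

The operator $b_i+\frac12+\sum_{\rho\in S_i}\partial_{\lambda_\rho}$ sends $\omega_{(v,b)}$ to $\omega_{(v,b+e_i)}$. It also sends $a^{-v}p_b$ to $a^{-v}p_{b+e_i}$. So the same asymptotic formula holds for all $b$, with convergence in the sense of distributions in $\lambda^0$.

Now take $b=\psi(v)$. Then $p_b=[e^t\one_v,\widehat\Gamma]$. On the other hand, \eqref{e:lead} gives $a^v\int_{\gamma_\RR}\omega_{(v,b)}=[e^t\one_v,\kappa]+o(1)$. The translates of the polynomial $[e^t\one_v,\kappa-\widehat\Gamma]$ therefore tend to zero as distributions, so it vanishes. The classes $e^t\one_v$ span $H$, and hence $\kappa=\widehat\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
The family of double covers and the forms $\omega_c$ are invariant under $\lambda\mapsto\lambda+2\pi\ii h$ for $h\in\ZZ^S$. The series satisfy
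\begin{equation}\label{e:mon}
\cI_c(\lambda+2\pi\ii h)=\Ch(\cO(h))\,\cI_c(\lambda).
\end{equation}
Multiplication by $\Ch(\cO(h))$ preserves $[\ ,\ ]$. So $\gamma_{\cO(h)}$ is a monodromy transform of $\gamma_\cO$, and Lemma \ref{l:real} shows that $\gamma_V\in\Lambda$ for all $V$.

Use $\Pi$ to regard $Q$ as a constant bilinear form on $H$. By \eqref{e:mon} it is invariant under all the $\Ch(\cO(h))$. These span the commutative algebra $H$, so $Q(\phi,\phi')=[\phi,\delta\phi']$ for some $\delta\in H$. We determine $\delta$ in three steps.

First, $Q(\cI_c,\cI_{c'})=0$ for $|c|+|c'|<d$, by Hodge type. Since $Q$ is invariant under $e^t$, we may pass to the limit \eqref{e:lead}. This shows that $\delta H^{\leq p}\subseteq H^{\leq p}$ for every $p$. So the restriction of $\delta$ to each sector $\cT_v$ is a scalar $\delta_v$.

Second, let $\sigma$ be a maximal cone containing $v$, and let $n_\sigma$ be the sum of its generators. Take lattice points $n,n'\in\sigma$ with $n+n'=n_\sigma$, and put $c=(n,\psi(n))$ and $c'=(n',\psi(n'))$. By \eqref{e:lead},
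\[
\lim_{q\to0}a^{n_\sigma}Q(\cI_c,\cI_{c'})=[\phi_n,\delta\phi_{n'}]=\frac{(-1)^{|c|}}{\operatorname{mult}\sigma}\,\delta_{\sum\{n'_\rho\}\rho}.
\]
By Proposition \ref{p:jac}(3), this depends only on $\sigma$ and $|c|$. Take for $n'$ first $v$, and then a sum of $\age v$ distinct generators of $\sigma$. This gives $\delta_v=\delta_0$, so $\delta$ is a scalar.

Third, let $\lambda$ be real, and let $\gamma_0$ be the orbit of the compact torus through a point of $\gamma_\RR$. On it $|1-\check f_i|<1$. The binomial expansion shows that $\int_{\gamma_0}\omega_c$ is $(2\pi\ii)^d$ times the component of $\cI_c$ of degree $0$. Thus $\gamma_0=\gamma_{\cO_{\mathrm{pt}}}$ for a general point of $\cT$. By \eqref{e:RR} and Poincar\'e duality,
\[
\gamma_V\cdot\gamma_{V'}=\pm\delta^{-1}(2\pi\ii)^d\,2^{-k}\chi(\pi^*V,\pi^*V').
\]
The cycles $\gamma_\RR$ and $\gamma_0$ meet transversally in one point, and $\chi(\cO_\cW,\pi^*\cO_{\mathrm{pt}})=2^k$. Hence $\delta=\pm(2\pi\ii)^d$. This proves the two formulas for the pairings.

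It remains to show that the $\gamma_V$ span $\Lambda$. The orbifold $\cT$ has a full exceptional collection \cite{Ka}, so $K(\cT)$ is free and its Euler form is unimodular. We have
\[
\chi(\pi^*V,\pi^*V')=\chi\Big(V,\ V'\otimes\prod_i\big(1+\cO(-E_i)\big)\Big).
\]
Since $E_i$ is Cartier on $T_\Delta$, the class $1+\cO(-E_i)$ is $2$ plus a nilpotent element. So the Gram determinant of the cycles attached to a basis of $K(\cT)$ is a unit of $\ZZ[1/2]$. Their number is the rank of $\Lambda$, and the intersection form on $\Lambda$ takes values in $\ZZ[1/2]$. They therefore form a basis of $\Lambda$.
\end{proof}

\end{document}
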